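\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\les}{\ell_{\rm ES}}
\newcommand{\omf}{\omega_{\rm MF}}
\newcommand{\ttr}{\tau_{tr}}
\newcommand{\tdep}{\tau_{dep}}
\newcommand{\tres}{\tau_{res}}
\newcommand{\Nall}{N_{\rm all}}
\newcommand{\Ndis}{N_{\rm dis}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cE}{{\cal E}}
\newcommand{\E}{{\rm E}\,}
\newcommand{\av}[1]{\langle #1\rangle}

\title{IRREVERSIBLE NUCLEATION ON A TERRACE:\\
AN EXACT SUM RULE AND THE LIMIT OF LARGE SIZE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A new atomic layer starts when two adatoms meet on top of a terrace.
Mean-field theory overestimates the rate of this event by a factor that, in
two dimensions, has been known from scaling arguments, limiting cases and
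numerical fits. We show that on any terrace this factor is exactly the
diagonal Green function of one adatom, averaged over the nucleation site. We
also bound the effect of all further adatoms. For compact two-dimensional
terraces of size $L$ we expand the spatial distribution of nucleation events
to all orders in $1/\ln L$, uniformly in the step-edge barrier. The
mean-field profile becomes exact as $L\to\infty$, even for infinite barriers,
where we find the first correction in closed form. On a square with
Ehrlich-Schwoebel length $\les$, mean-field theory overestimates the rate by
the factor $\ln L/(2\pi)+\les/(4L)+O(1)$.
\end{abstract}

\section{Introduction}

When a crystal grows from an atomic beam, the atoms that land on the highest
terrace of an island wander until they either descend or run into each
other. At low temperature the resulting dimer is stable and seeds the next
layer. Two quantities describe this process: the nucleation rate $\omega$ and
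the normalized distribution $P(n)$ of the nucleation site $n$. The first is
used to extract the Ehrlich-Schwoebel (ES) barrier from experiments, and the
second is an input of mesoscopic growth models.

Mean-field theory (MFT) takes the local rate proportional to the square of
the adatom density~\cite{TDT}. It fails for strong
barriers~\cite{KPM,HRM}. Politi and Castellano~\cite{PC,PRL,PCI} traced the
failure to the counting of repeated encounters and obtained
\be
\omf/\omega\simeq\Nall/\Ndis ,
\label{old}
\ee
where $\Nall$ and $\Ndis$ are the total number of sites and the number of
distinct sites visited by an adatom. This is an order-of-magnitude relation,
in which one atom is effectively immobile and only two are present.
Ref.~\cite{PC} lists three further problems: the limit of $P(n)$ for
$L\to\infty$, adatoms of different species, and fractal terraces.

The two-adatom problem was solved in dimension $d=1$ for zero and infinite
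barriers~\cite{PRL,PCII}. The method does not work in $d=2$, where
Ref.~\cite{PCII} proceeds numerically and Ref.~\cite{PCexp} gives an
interpolation formula with numerically determined constants. Georgiou and
Wade~\cite{GW} treated many adatoms rigorously on an interval with absorbing
ends. Related encounter problems have been studied on periodic
lattices~\cite{LK} and in reflecting domains~\cite{LV}.

We first replace Eq.~(\ref{old}) by an identity, Eq.~(\ref{sum}), which also
applies to fractal terraces and extends to two species with a common ES
length. We then prove that $\omega$ and $P(n)$ govern the process with any
number of adatoms, with the explicit errors (\ref{many1})--(\ref{many3}).
Finally we solve the problem of large two-dimensional terraces:
Eq.~(\ref{exp}) gives $P(n)$ and Eq.~(\ref{rate}) gives $\omega$.

\section{Model and time scales}
\label{sec:model}

The terrace is any finite connected graph $\Lambda$ with $A\ge2$ sites. Atoms
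land on each site at rate $F$, hop independently across each bond at rate
$D$, and leave from site $n$ at rate $\kappa(n)$. On a lattice, $\kappa(n)$ is
the sum of the interlayer rates $D'$ over the bonds leading out of the
terrace. We allow $D'$ to vary along the edge. When it is uniform,
$\les=D/D'-1$. Nucleation occurs when two adatoms occupy the same site. We
take $\kappa\not\equiv0$ and treat infinite barriers as a limit.

One adatom evolves with the symmetric generator
\be
(\cL f)(n)=D\sum_{m\sim n}[f(m)-f(n)]-\kappa(n)f(n),
\ee
where the sum is over the neighbors of $n$ in $\Lambda$. Its propagator is
$p_t=e^{t\cL}$ and its Green function is $G=(-\cL)^{-1}$. We put
\be
g(n)=G(n,n),\qquad \tau(n)=\sum_m G(n,m),\qquad \rho(n)=F\tau(n).
\ee
An adatom starting at $n$ spends a mean time $g(n)$ at $n$ and a mean time
$\tau(n)$ on the terrace, and $\rho$ is the stationary density. The residence
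time is $\tres=A^{-1}\sum_n\tau(n)$, the deposition time is $\tdep=1/(FA)$, and
the traversal time is $\ttr\sim L^2/D$. The mean-field predictions are
\be
\omf=D\sum_n\rho(n)^2,\qquad P_{\rm MF}(n)=\rho(n)^2\Big/\sum_m\rho(m)^2 .
\ee

The label $\infty$ refers to reflecting edges ($\kappa=0$). In particular
$G_\infty$ is the symmetric matrix with zero row sums such that
$(-\cL_\infty G_\infty)(m,n)=\delta_{mn}-1/A$, and $g_\infty$ is its diagonal.

One more time scale is needed. Give each bond the conductance $D$, and let $R$
be the largest effective resistance between two sites. Then
\be
|G(m,k)-G(n,k)|\le R,\qquad |G_\infty(m,k)-G_\infty(n,k)|\le R .
\label{res}
\ee
To see this, connect each site $k$ with conductance $\kappa(k)$ to an extra
vertex at potential zero. The function $G(m,\cdot)-G(n,\cdot)$ is the potential
of a unit current from $m$ to $n$. No net current reaches the extra vertex,
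because $G\kappa=1$. By the maximum principle all potentials, zero included,
lie between those of $m$ and $n$. These differ by at most $R$, since adding
conductors lowers resistances~\cite{DS}. For $G_\infty$ no extra vertex is
needed, because the potential has zero mean.

Let $\theta(m,n)$ be the mean lifetime of a pair of adatoms started at $m$ and
$n$, that is, the mean time until they meet or one leaves. With reflecting
edges, $G_\infty$ evaluated at the two positions has the constant drift $2/A$
until the meeting. By (\ref{res}) it changes by at most $2R$, so the mean
meeting time is at most $AR$. Escape only shortens the lifetime, and therefore
\be
\theta(m,n)\le\min\{AR,\tau(m)\}.
\label{life}
\ee
This drift argument is the one used for meeting times by
Aldous~\cite{Aldous}; see also Ref.~\cite{CTW}. The small parameter of the
many-adatom problem will be
\be
\delta=AR/\tdep=FA^2R .
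\ee
It does not depend on the barrier.

\section{The nucleation rate: an exact sum rule}
\label{sec:sum}

Start two adatoms at $m$ and $n$. For a function $f$ on the terrace, let
$u_f(m,n)$ be the expected value of $f$ at their first meeting site, counted as
zero if one of them leaves before. This is the unique solution of
\be
(\cL_m+\cL_n)\,u_f(m,n)=0\quad(m\ne n),\qquad u_f(n,n)=f(n),
\label{harm}
\ee
where the subscript shows the variable on which $\cL$ acts. As in
Ref.~\cite{PC}, one atom is drawn from the stationary density and the other is
deposited uniformly. Writing $P[f]=\sum_nP(n)f(n)$, we define $\omega$ and $P$ by
\be
\omega P[f]=F\sum_{m,n}\rho(m)\,u_f(m,n).
\label{def}
\ee
For $f=1$ this is the rate $\omega=\tres W/\tdep^2$ of Ref.~\cite{PC}, where $W$
is the meeting probability.

The Green function itself solves (\ref{harm}), because $\cL_mG$ and $\cL_nG$
both vanish for $m\ne n$. Thus $u_g=G$. With $f=g$, the right side of
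(\ref{def}) is $\sum_m\rho(m)^2$. We conclude that \emph{for every terrace and
every barrier}
\be
\boxed{\ \frac{\omf}{\omega}=D\sum_nP(n)\,g(n).\ }
\label{sum}
\ee

A deposited atom visits $n$ with probability $\tau(n)/(Ag(n))$, and these
probabilities add up to $\Ndis$. In the normalization of Ref.~\cite{PC},
$\Nall=D\tres$. So $\Nall/\Ndis$ is the average of $Dg$ over the visited sites.
Eq.~(\ref{old}) becomes exact when this is replaced by the average over the
nucleation sites.

The sum rule has a local version. Define
\be
J(m,n)=2\int_0^\infty p_t(m,n)^2\,dt,\qquad\hbox{so that}\quad\sum_nJ(m,n)=g(m).
\label{J}
\ee
This link between collisions and the Green function is familiar in
probability theory~\cite{BPS}. For fixed $k$, the function
$2\int_0^\infty p_t(m,k)p_t(n,k)\,dt$ solves (\ref{harm}) with $f=J(\cdot,k)$.
Insert it in (\ref{def}). Since $\partial_t\,p_t\rho=-F\,p_t1$, the integrand on
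the right side is $-\partial_t[(p_t\rho)(k)]^2$, and we obtain
\be
\omega\sum_nJ(k,n)P(n)=\rho(k)^2 .
\label{local}
\ee
That independent adatoms reproduce $\rho^2$ was shown in Ref.~\cite{PCI}.
Eq.~(\ref{local}) sorts their encounters according to the site of the first one.

Eq.~(\ref{sum}) is useful even when $P$ is unknown, since it places
$\omf/\omega$ between the extreme values of $Dg$. Consider a fractal terrace on
which every site is an edge site, so that $\kappa(n)\asymp D'\le D$. Here
$\asymp$ means equality up to constant factors. Suppose that it has spectral
dimension $d_s<2$, in the sense that
$p^\infty_t(n,n)\asymp(1+Dt)^{-d_s/2}+1/A$. Integrating the bounds
$e^{-t\max\kappa}p_t^\infty\le p_t\le e^{-t\min\kappa}p_t^\infty$ over time gives
\be
\omf/\omega\asymp(1+\les)^{1-d_s/2}+(1+\les)/A,\qquad \omf\asymp DA(F/D')^2 .
\ee

Next consider two species with fluxes $F_i$, hopping rates $D_i$ and the same
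ES length. Their generators are $(D_i/D)\cL$ and their densities are
$\rho_i=F_i\tau D/D_i$. The pair equation is still solved by $G$, and the source
in (\ref{def}) becomes $\rho_1(m)F_2+F_1\rho_2(n)$. The rate and the distribution
of mixed dimers therefore satisfy
\be
\omega_{12}\,D\,P_{12}[g]=(D_1+D_2)\sum_n\rho_1(n)\rho_2(n).
\ee

\section{The first nucleation with any number of adatoms}
\label{sec:many}

We now drop the restriction to two adatoms. The terrace is empty at time zero,
and at time $t$ it carries $N_t$ adatoms at sites $x_i$. The first nucleation
occurs at time $T$ and site $M$, and we write $N=N_T$. Define
\be
\Psi_f=\sum_{i<j}u_f(x_i,x_j)+\sum_iv_f(x_i),\qquad
v_f(n)=F\sum_{m,k}G(n,m)\,u_f(m,k).
\ee
Before $T$, hops and escapes give no drift to the first sum, by (\ref{harm}).
Deposition gives it the drift $F\sum_{i,k}u_f(x_i,k)$, which is cancelled by the
effect of hops and escapes on the second sum. What remains is the effect of
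deposition on the second sum, $F\sum_nv_f(n)=\omega P[f]$, which is a constant.
The process stopped at $T$ is a finite absorbing Markov chain, so
\be
\E\Psi_f(\min\{t,T\})=\omega P[f]\;\E\min\{t,T\},\qquad 0\le t\le\infty .
\label{mart}
\ee
The choice $f=g$ extends the sum rule to \emph{any flux}:
\be
\E T\,\sum_n\rho(n)^2=\E\Big[\sum_{i<j}G(x_i,x_j)+\sum_i(G\rho)(x_i)\Big]_{t=T}.
\ee

For the rest of this Section assume $\delta\le1/12$. We first show that a third
atom is rarely present at time $T$. Let $w(m)=A^{-1}\sum_ku_1(m,k)$. Since
$G=u_g\le u_1\max g$, we have $w(m)\ge\tau(m)/(A\max g)$. By (\ref{res}),
$A\max g\le\tau(m)+2AR$. With (\ref{life}) this gives, for all $m,k$,
\be
w(m)\ge\frac{\tau(m)}{\tau(m)+2AR}\ge\frac{\theta(m,k)}{3AR}.
\ee
Put $B=\E\binom N2$. A pair at $(x_i,k)$ is created at rate $F$, and the time it
spends on the terrace before $T$ is at most its lifetime. Hence
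\be
\E\!\int_0^T\!\binom{N_t}2dt\le\E\!\int_0^T\!F\sum_{i,k}\theta(x_i,k)\,dt
\le3AR\;\E\!\int_0^T\!F\sum_{i,k}u_1(x_i,k)\,dt\le3AR\,B .
\ee
The last step holds because the integrand is the drift of
$\sum_{i<j}u_1(x_i,x_j)$, and $u_1\le1$. Triples are created at rate
$\binom{N_t}2/\tdep$, so $\E\binom N3\le3\delta B$. For $N\ge2$ we have
$\binom N2-1\le2\binom N3$ and $N-2\le\binom N3$. Thus $B-1\le6\delta B$, which
gives $B\le2$ and then
\be
B-1\le12\delta,\qquad 0\le\E N-2\le6\delta .
\label{few}
\ee

Let $b=\omega\tdep$ and $0\le f\le1$. The average of $v_f$ over the terrace is
$bP[f]$, and by (\ref{res}) any two of its values differ by at most $\delta$. At
time $T$ one pair contributes $f(M)$ to $\Psi_f$, and every other pair
contributes between 0 and 1. Eqs.~(\ref{mart}) and (\ref{few}) give
\be
P[f]\,(\omega\E T-b\,\E N)=\E f(M)+e_f,\qquad
-\tfrac52\delta\le e_f\le\tfrac{29}2\delta .
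\ee
Taking $f=1$ we find $\E T=(1+e_1)/\omega+\tdep\E N$. Substituting back,
$P[f]-\E f(M)=e_f-e_1P[f]$. Therefore, \emph{for every terrace and every
barrier with $\delta\le1/12$, and every set of sites $\Lambda'$,}
\begin{align}
\Big|\frac{\E T}{\omega^{-1}+2\tdep}-1\Big|&\le15\,\delta,\label{many1}\\
\Big|{\rm Prob}(M\in\Lambda')-\sum_{n\in\Lambda'}P(n)\Big|&\le17\,\delta .\label{many2}
\end{align}
For infinite barriers the mean time is close to $2\tdep$. The rate $1/\tdep$ of
Ref.~\cite{PC} corresponds to starting the clock at the first arrival.

The same identity gives the survival probability $S(t)={\rm Prob}(T>t)$. Let
$\nu_j=\sup_t\E[\binom{N_t}j;T>t]$. By (\ref{life}) and the Markov property, a
pair lives longer than $t$ with probability at most
$2^{-\lfloor t/(2AR)\rfloor}$, whose time integral is $4AR$. Summing over the
creation times of the pairs gives $\nu_2\le4\delta\nu_1$. Also $\nu_1\le1+\nu_2$,
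so $\nu_2\le6\delta$ and $\nu_1\le3/2$. For $f=1$, Eq.~(\ref{mart}) reads
\[
1-S(t)+\epsilon(t)=\omega\int_0^tS(t')\,dt',\qquad
\epsilon(t)=\E[\Psi_1(T)-1;T\le t]+\E[\Psi_1(t);T>t].
\]
By (\ref{many1}),
$0\le\epsilon\le(\omega\E T-1)+\nu_2+(b+\delta)\nu_1\le6b+23\delta$. The solution
of the integral equation is
\[
S(t)-e^{-\omega t}=\epsilon(t)-\omega\int_0^te^{-\omega(t-t')}\epsilon(t')\,dt' .
\]
The right side is a difference of two numbers between $0$ and $\sup\epsilon$, so
\be
\sup_t|S(t)-e^{-\omega t}|\le6\,\omega\tdep+23\,\delta .
\label{many3}
\ee
Since $\omega\tdep\le\tres/\tdep$, the first nucleation time is nearly
exponential with rate $\omega$ whenever $\tres\ll\tdep$ and $\delta\ll1$.

\section{The spatial distribution on large terraces: method and results}
\label{sec:P}

From now on $\Lambda$ is a subset of the square lattice with $A=L^2$ sites,
$0\le D'\le D$ on each outgoing bond, and we set $D=1$. We call the terrace
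\emph{compact}, with constant $K$, if:
\begin{itemize}
\item[(a)] for each $s\ge1$, at most $KsL$ of its sites lie within distance $s$
of the outside;
\item[(b)] $p^\infty_t(n,n)\le K/(1+t)$ for $t\le L^2$, and the lowest nonzero
eigenvalue of $-\cL_\infty$ is at least $1/(KL^2)$.
\end{itemize}
Neither condition involves the barrier. Both hold for squares, discs and large
dilations of any fixed convex shape. Condition (a) is then elementary, and (b)
follows from the Nash and Poincar\'e inequalities, which hold uniformly in the
lattice spacing for any bounded Lipschitz domain~\cite[Theorem~2.9 and
Sec.~5]{CF}. By (b), $R\le4\max g_\infty=O(\ln L)$, so that
$\delta=O(\ttr\ln L/\tdep)$.

Below, $L$ is large. Constants $C$ and $O(\cdot)$ terms depend only on $K$, on
the order of the expansion and on the norm used. \emph{They do not depend on the
barriers.}

We shall solve (\ref{local}) by splitting $J$ into a multiple of the identity of
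order $\ln L$, a term of rank one, and a remainder that can be iterated. Series
in an inverse logarithm are classical for small fixed traps~\cite{WHK}. Here the
trap is the whole plane $m=n$ in the four-dimensional space of the pair, so the
coefficients are functions on the terrace.

\paragraph{Notation.}
Extend functions by zero outside $\Lambda$. Put $\av f=L^{-2}\sum_nf(n)$ and
$\|f\|_p=\av{|f|^p}^{1/p}$, and let
\be
r=L^2P_{\rm MF}=\rho^2/\av{\rho^2}.
\ee
Let $\cE(f)$ be the sum of $[f(m)-f(n)]^2$ over the bonds inside $\Lambda$. The
norm $|f|_*=\|f\|_\infty+\cE(f)^{1/2}$ satisfies $|f_1f_2|_*\le|f_1|_*|f_2|_*$.
Let ${\rm Var}(f)$ be $L^{-1}$ times the sum of $|f(m)-f(n)|$ over all lattice
bonds, and write $\nabla_hf=f(\cdot+h)-f$ and $|h|=|h_1|+|h_2|$. The triangle
inequality, the Schwarz inequality and (a) give
\be
\|\nabla_hf\|_1\le(|h|/L)\,{\rm Var}(f),\qquad{\rm Var}(f)\le C|f|_* .
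\label{var}
\ee
We shall also use
\be
p_t(m,n)\le\frac K{1+t}\quad(t\le L^2),\qquad
\cE(p_tf)\le\frac1{2et}\sum_nf(n)^2 .
\label{heat}
\ee
The first bound follows from $p_t\le p^\infty_t$, the Schwarz inequality and (b).
The second follows from the eigenfunction expansion, since
$\cE(f)\le\sum f(-\cL f)$. Together they imply $|p_{L^2/2}f|_*\le C\|f\|_2$.

\paragraph{Long times.}
Let $\mu$ be the lowest eigenvalue of $-\cL$ and $\phi>0$ its eigenfunction, with
$\av{\phi^2}=1$. Let $\Pi$ be the projection orthogonal to $\phi$. By (a), some
site is farther than $L/(2K)$ from the outside, and a tent function centered
there shows that $\mu\le C/L^2$. By (b) and the min-max principle, the other
eigenvalues are at least $1/(KL^2)$. The bound on $p_{L^2/2}$ then gives
\be
|\phi|_*\le C,\qquad\av\phi\ge\frac1{\|\phi\|_\infty}\ge\frac1C,\qquad
|p_t\Pi f|_*\le Ce^{-t/(KL^2)}\|f\|_2\quad(t\ge L^2/2).
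\label{gap}
\ee
Apply the last bound to $f=L^2p_{L^2/2}(\cdot,n)$, for which $\|f\|_2^2\le K$. For
$t\ge L^2$ we obtain
\[
L^2p_t(\cdot,n)=e^{-\mu t}\phi(n)\,\phi+O(e^{-t/(KL^2)})
\]
in the norm $|\cdot|_*$, uniformly in $n$. Squaring and integrating gives, in the
same sense,
\be
2L^2\int_{L^2}^\infty p_t(\cdot,n)^2dt=\sigma\,\phi(n)^2\phi^2+O(1),\qquad
\sigma=\frac{e^{-2\mu L^2}}{\mu L^2}.
\label{far}
\ee

The number $\sigma$ diverges for strong barriers, but $\phi^2$ is then close to
$r$. Indeed,
\be
\tau=\frac{\av\phi}{\mu}\,(\phi+\xi),\qquad\xi=\frac{\mu\,G\Pi1}{\av\phi},\qquad
r=\frac{(\phi+\xi)^2}{1+\av{\xi^2}} .
\label{xi}
\ee
We have $\|G\Pi1\|_\infty\le CL^2$, using $\|p_t\Pi1\|_\infty\le\|\Pi1\|_\infty$ for
$t<L^2/2$ and (\ref{gap}) afterwards. Also
$\cE(G\Pi1)\le\sum(\Pi1)(G\Pi1)\le KL^4$. Hence $|\xi|_*\le C\mu L^2$, and
\be
|r|_*\le C,\qquad|r-\phi^2|_*\le C\mu L^2\le C/\sigma .
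\label{rphi}
\ee
We may therefore replace both factors $\phi^2$ in (\ref{far}) by $r$. The times
$t\ge L^2$ thus contribute $\sigma r\av{rf}+Yf$ to $Jf$, where $Y$ is a linear
operator with $|Yf|_*\le C\|f\|_1$.

\paragraph{Short times.}
Let $p^0_t(h)$ be the propagator on the infinite lattice, for which
$p^0_t(0)=1/(4\pi t)+O(t^{-2})$. Define
\[
(Q_tf)(m)=\sum_np_t(m,n)^2f(n),\qquad H_tf=p^0_{2t}(0)f-Q_tf .
\]
We then have the exact decomposition
\be
Jf=\lambda f-Hf+\sigma r\av{rf},\qquad H=2\int_0^{L^2}\!H_t\,dt-Y,
\label{split}
\ee
\be
\lambda=2\int_0^{L^2}\!p^0_{2t}(0)\,dt=\frac{\ln L}{2\pi}+O(1).
\ee

On rapidly varying functions $H$ is as large as $\lambda$, so we must show that
iterating $H$ does not produce them. Call a family of functions \emph{regular} if
$\|f\|_p\le C_p$ for each $p<\infty$, and $\|\nabla_hf\|_1\le C(|h|/L)^\alpha$ for
all $h$ and some $\alpha\in(0,1/2]$, uniformly in $L$ and in the barriers. By
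(\ref{var}), functions with bounded $|\cdot|_*$ are regular. This applies to $1$,
to $r$, and to $Yf$ when $f$ is regular.

We claim that \emph{$Hf$ is regular whenever $f$ is}. Let $t\le L^2$ and
$s=\sqrt{1+t}$. The claim rests on three estimates:
\be
\|H_tf\|_p\le\frac C{s^2},\qquad
\|H_tf\|_1\le\frac C{s^2}\Big(\frac sL\Big)^\alpha,\qquad
{\rm Var}(Q_tf)\le\frac{CL}{s^3}.
\label{three}
\ee

The first holds because $p_t(m,n)^2\le Ks^{-2}p_t(m,n)$, and the row and column
sums of $p_t$ are at most one.

For the second, use $\sum_hp^0_t(h)^2=p^0_{2t}(0)$ to write, for $m\in\Lambda$,
\[
H_tf(m)=-\sum_hp^0_t(h)^2\,\nabla_hf(m)
+\sum_n\big[p^0_t(m-n)^2-p_t(m,n)^2\big]f(n).
\]
The norm $\|\cdot\|_1$ of the first term is at most
$Cs^{-2}\sum_hp^0_t(h)(|h|/L)^\alpha\le Cs^{-2}(s/L)^\alpha$. An adatom and a free
walker started at $n$ can be made to move together until the walker first leaves
$\Lambda$. Let $\eta(n)$ be the probability that this happens by time $t$. Then
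$\sum_m|p^0_t(m-n)-p_t(m,n)|\le2\eta(n)$. Doob's inequality gives
$\eta(n)\le\min\{1,4t/d_n^2\}$, where $d_n$ is the distance from $n$ to the outside.
Applying (a) to $d_n\le s$ and to the layers $2^is<d_n\le2^{i+1}s$, we find
$\av{\eta^2}\le\av\eta\le Cs/L$. The norm of the second term is therefore at most
$Cs^{-2}\av{|f|\eta}\le Cs^{-2}(s/L)^{1/2}\|f\|_2$, as required.

For the third, Eq.~(\ref{heat}) gives $\sum_mp_t(m,n)^2\le Ks^{-2}$ and
$\cE(p_t(\cdot,n))\le Cs^{-4}$. (Write $p_t=p_{t/2}p_{t/2}$ for $t\ge1$; the case
$t<1$ is trivial.) By the Schwarz inequality, the absolute differences of
$p_t(\cdot,n)^2$ across the inner bonds add up to at most $Cs^{-3}$. These bonds
contribute at most $CLs^{-3}\|f\|_1$ to ${\rm Var}(Q_tf)$. There are at most $4KL$
outgoing bonds, and at every site
\[
|Q_tf(m)|\le Ks^{-2}\Big[\sum_np_t(m,n)^2\Big]^{1/2}L\|f\|_2\le CLs^{-3}.
\]
This proves (\ref{three}).

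Now integrate over $t$, with $dt/s^2=2\,ds/s$. H\"older's inequality between the
norms $1$ and $2p$ gives $\|H_tf\|_p\le Cs^{-2}(s/L)^{\alpha/(2p-1)}$, whose
integral is bounded. From (\ref{var}), (\ref{three}) and the regularity of $f$ we
also have
\[
\|\nabla_hH_tf\|_1\le\frac C{s^2}\min\Big\{\Big(\frac sL\Big)^\alpha,
\Big(\frac{|h|}s\Big)^\alpha\Big\}
\le\frac C{s^2}\Big(\frac sL\Big)^{\alpha/3}\Big(\frac{|h|}L\Big)^{\alpha/3},
\]
whose integral is at most $C(|h|/L)^{\alpha/3}$. The claim follows. In particular
$\|H^jr\|_p\le C_{j,p}$ for every $j$ and every $p<\infty$.

\paragraph{The expansion.}
The inverse of $J$ is bounded. With $\hat f(m,n)=f(n)\delta_{mn}$,
\[
\sum f\,Jf=2\sum\hat f\,(-\cL_m-\cL_n)^{-1}\hat f\ge\tfrac18\sum f^2,
\]
because the eigenvalues of $-\cL$ lie in $(0,8]$. Put
$y_j=\sum_{i=0}^j\lambda^{-i}H^ir$. By (\ref{split}),
\[
Jy_{j+1}=\big(\lambda+\sigma\av{ry_{j+1}}\big)\,r-\lambda^{-j-1}H^{j+2}r .
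\]
According to (\ref{local}), $J^{-1}r$ is proportional to $P$. Applying $J^{-1}$
therefore shows that a multiple of $P$ equals $y_j+O(\lambda^{-j-1})$ in the norm
$\|\cdot\|_2$. The unbounded parameter $\sigma$ enters only through this multiple.
Normalization removes it, since $\av{y_j}=1+O(1/\lambda)$.

We have proved that \emph{on every compact terrace, for all barriers and every
$j\ge0$,}
\be
\boxed{\ \Big\|L^2P-\frac{y_j}{\av{y_j}}\Big\|_2\le\frac{C_j}{(\ln L)^{j+1}}.\ }
\label{exp}
\ee
The case $j=0$ gives
\be
\sum_n|P(n)-P_{\rm MF}(n)|\le\|L^2P-r\|_2\le C/\ln L .
\label{lim}
\ee
So in two dimensions the mean-field profile becomes exact for every barrier,
although the mean-field rate is wrong by a diverging factor.

For $j=1$, let $\bar g=\sum_nP_{\rm MF}(n)g(n)=\av{Jr}$. By (\ref{split}),
$Hr-r\av{Hr}=\bar gr-Jr$. This function is regular, and in the norm $\|\cdot\|_2$
\be
L^2P=r-\frac{2\pi}{\ln L}\,(Jr-\bar gr)+O\big((\ln L)^{-2}\big).
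\label{first}
\ee

\paragraph{Infinite barriers.}
Since the bounds are uniform, we may let $D'\to0$ at fixed $L$. Separate the
lowest mode by writing $Jf=(\mu L^2)^{-1}\phi^2\av{\phi^2f}+J'f$. The operator $J'$
stays bounded, and $J'1=g-\phi^2/(\mu L^2)\to g_\infty$. Moreover $\Pi1\to0$, so
(\ref{xi}) gives $r-\phi^2=o(\mu)$. It follows that
\[
Jr-\bar gr=\frac{\av{\phi^2r}}{\mu L^2}(\phi^2-r)+J'r-r\av{J'r}
\longrightarrow g_\infty-\av{g_\infty}.
\]
Thus, for $\les=\infty$ and any compact shape,
\be
L^2P=1-\frac{2\pi}{\ln L}\,\big(g_\infty-\av{g_\infty}\big)+O\big((\ln L)^{-2}\big).
\label{inf}
\ee

On the square $1\le n_1,n_2\le L$, the method of images gives
\[
g_\infty(n)=\Gamma(0,0)+\Gamma(2n_1-1,0)+\Gamma(0,2n_2-1)+\Gamma(2n_1-1,2n_2-1),
\]
where $\Gamma$ is the zero-mean Green function of the periodic $2L\times2L$
lattice. Away from its pole, $\Gamma(2Lx)$ converges to the Green function of the
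unit torus. (Perform one Fourier sum exactly; the other then converges
geometrically, uniformly in $L$.) The limit is $-V(x)/(2\pi)$ plus a constant, where
\[
V(x_1,x_2)=\ln\big|\vartheta_1\big(\pi(x_1+ix_2)\big)\big|-\pi x_2^2
\]
and $\vartheta_1$ is the Jacobi function of nome $e^{-\pi}$. Since
$\|g_\infty-\av{g_\infty}\|_4\le C$, pointwise convergence implies convergence in
mean square. With $x_i=(n_i-\frac12)/L$ we obtain, in the norm $\|\cdot\|_2$,
\be
L^2P(n)=1+\frac{\Phi(x)-\int\Phi+o(1)}{\ln L},\qquad
\Phi(x)=V(x_1,0)+V(0,x_2)+V(x_1,x_2),
\label{theta}
\ee
where the integral is over the unit square.

The function $\Phi$ tends logarithmically to $-\infty$ at the edges, where
nucleation is therefore depleted. This is the rounding seen numerically for $L=20$
and $L=32$ in Refs.~\cite{PC,PCII}. Its amplitude vanishes as $1/\ln L$, which also
shows that the order of the bound (\ref{lim}) cannot be improved.

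\section{The nucleation rate on large terraces}
\label{sec:rate}

To insert these results in the sum rule we need the spatial variation of $g$. From
$-\cL_\infty\phi=\mu\phi-\kappa\phi$ we get
$\phi-\av\phi=G_\infty(\mu\phi-\kappa\phi)$ and
$\sum\kappa\phi=\mu\sum\phi\le\mu L^2$. By (b),
\[
\|G_\infty(\cdot,n)\|_2\le\frac1L\int_0^\infty
\big[p^\infty_{2t}(n,n)-L^{-2}\big]^{1/2}dt\le C .
\]
Hence $\|\phi-\av\phi\|_2$ and its square, $1-\av\phi^2$, are both $O(\mu L^2)$.
With (\ref{xi}) and (\ref{rphi}) this yields $\sigma\|r-1\|_2\le C$ and
$\tres/L^2=\sigma+O(1)$. Since $g=J1=\lambda-H1+\sigma r$, we find
\be
\big\|g-\lambda-\tres/L^2\big\|_2\le C .
\label{gflat}
\ee

The sum rule reads $\omf/\omega=\bar g+\av{g\,(L^2P-r)}$. Subtracting a constant
from $g$ does not change the last term, so by (\ref{lim}) and (\ref{gflat}) it is
$O(1/\ln L)$. Restoring $D$, \emph{on every compact terrace and for all barriers}
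\be
\boxed{\ \frac{\omf}{\omega}
=D\,\frac{\sum_n\rho(n)^2g(n)}{\sum_n\rho(n)^2}+O\Big(\frac1{\ln L}\Big)
=\frac{\ln L}{2\pi}+\frac{D\tres}{L^2}+O(1).\ }
\label{rate}
\ee
The first expression contains only single-adatom quantities and has relative error
$O((\ln L)^{-2})$. Using (\ref{exp}) at order $j$ reduces this to
$O((\ln L)^{-j-2})$.

For a square with a uniform barrier, let
$\beta(n)=\sum_{i=1,2}n_i(L+1-n_i)/(4D)$ and $\tau_0=L(1+\les)/(4D)$. Direct
substitution gives $-\cL(\tau_0+\beta)=1+\kappa\beta$. Since $G\kappa=1$, it follows
that $|\tau-\tau_0|\le\max\beta=O(L^2/D)$. Therefore, uniformly in $\les$,
\be
\frac{\omf}{\omega}=\frac{\ln L}{2\pi}+\frac{\les}{4L}+O(1).
\label{square}
\ee

Without a barrier we can also determine the term of order one. For a simple random
walk started at $n$, the mean number of visits to $n$ before it leaves $\Lambda$ is
the mean of the potential kernel at $z$, the displacement at the exit. This kernel
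equals $\frac2\pi(\ln|z|+\gamma+\frac32\ln2)+O(|z|^{-2})$, with $\gamma$ Euler's
constant~\cite[Secs.~4.4 and 4.6]{LL}. Each visit lasts a mean time $1/(4D)$.

Let the terrace be the dilation of a convex shape of unit area, and let $x=n/L$. By
convergence to Brownian motion, $\E\ln(|z|/L)\to\ln c(x)$ at interior points, where
$c(x)$ is the conformal radius. Likewise $D\tau(n)/L^2\to U(x)$, where
$-\nabla^2U=1$ and $U=0$ on the boundary. The bounds (\ref{rphi}) and (\ref{gflat})
allow us to take the limit inside the average in (\ref{rate}). For $\les=0$,
\be
\frac{\omf}{\omega}=\frac1{2\pi}\Big[\ln L+\gamma+\tfrac32\ln2
+\frac{\int U^2\ln c}{\int U^2}\Big]+o(1).
\label{zero}
\ee

On a disc of radius $a$ the conformal radius, in lattice units, is
$a(1-|n|^2/a^2)$. The maximum principle gives $\rho=F(a^2-|n|^2+O(a))/(4D)$. Hence
\be
\omega=\frac{\pi^2F^2a^6}{24D\,\big[\ln a+\gamma+\frac32\ln2-\frac13+o(1)\big]} .
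\ee
On a square, the sine series of $U$ gives
\be
\lim_{L\to\infty}\frac{D\,\omega\ln L}{F^2L^6}
=\frac{128}{\pi^7}\sum_{j,k\ge1,\ {\rm odd}}\frac1{j^2k^2(j^2+k^2)^2}\approx0.0107 .
\label{amp}
\ee

Table~\ref{tab} collects the results. The second term of (\ref{square}) reproduces
the strong-barrier rate of Ref.~\cite{KPM}. It dominates only for
$\les\gg L\ln L$, a crossover already present in the interpolation formula of
Ref.~\cite{PCexp}. Ref.~\cite{PCII} gives the numerical estimate
$\omega\simeq0.008\,F^2L^6/[D\ln(L/1.3)]$ for the square without barriers.
Eq.~(\ref{amp}) shows that its amplitude is not the asymptotic one.

\begin{table}[htb]
\centering
\caption{Earlier results~\cite{KPM,PC,PCII} and present ones. The last three rows
refer to a square terrace of large size $L$.}
\label{tab}
\medskip
\begin{tabular}{lll}
\hline
 & earlier & present\\
\hline
$\omf/\omega$ & $\simeq\Nall/\Ndis$ & $=D\sum_nP(n)g(n)$ on any terrace\\
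$\omf/\omega$, any $\les$ & of order $\ln L$ or $\les/L$ & $\ln L/(2\pi)+\les/(4L)+O(1)$\\
amplitude of $\omega$, $\les=0$ & $0.008$, numerical & Eq.~(\ref{amp}), $\approx0.0107$\\
$P(n)$, any $\les$ & numerical & all orders in $1/\ln L$\\
\hline
\end{tabular}
\end{table}

\section{Conclusions}

The explanation of the failure of MFT by repeated visits, proposed in
Refs.~\cite{PC,PRL,PCI}, has an exact form, because the Green function of one
adatom also solves the diffusion equation of a pair. The same observation controls
the process with any number of adatoms. The two-adatom description is accurate when
$FA^2R\ll1$, whatever the shape of the terrace and the barrier.

In two dimensions we have answered the question raised in Ref.~\cite{PC} about
$L\to\infty$. The distribution of nucleation sites tends to the mean-field one for
every barrier, and the rounding found at strong barriers is a correction of order
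$1/\ln L$. It decays so slowly that it should be kept for terraces of realistic
size.

Our expansion is asymptotic and holds in mean square. We have not computed the
constants $C_j$, and we make no pointwise claim at the edge.
Sections~\ref{sec:P} and~\ref{sec:rate} are proved for the square lattice. Species
with different ES lengths and reversible dimers are not covered.

\end{document}
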